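# The Computational Complexity of Log-concave Density Estimation with Independent Components

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much computation is needed to estimate a log-concave density on $\mathbb R^d$ whose coordinates become independent after an unknown linear transformation. Earlier algorithmic guarantees require an eigenvalue gap or non-vanishing cumulants. Assuming neither, we give an algorithm that reaches squared Hellinger error $\epsilon$ in time $N^{O(1)}$, where $N=\binom{d+\lceil\sqrt{d/\epsilon}\rceil}{d}$, and we prove that every statistical query algorithm needs $N^{\Omega(1)}$. The complexity is therefore $d^{\Theta(\sqrt d)}$ at constant accuracy and $\epsilon^{-\Theta(d)}$ at high accuracy, although polynomially many samples suffice. A reduction from a lattice problem gives a similar lower bound for arbitrary algorithms. When the kurtoses of the sources are bounded away from the Gaussian value, the obstruction disappears: a polynomial-time estimator then attains the minimax rate $d^2/n+dn^{-4/5}$, up to logarithms in the first term, with no smoothness assumption.

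## 1. Introduction

A density on $\mathbb R^d$ is log-concave if its logarithm is concave. Estimating such a density to squared Hellinger error $\epsilon$ takes $\epsilon^{-\Theta(d)}$ samples [KS16, KDR19]. Samworth and Yuan [SY12] proposed to assume in addition that the data are a linear image of independent sources. Given the unmixing matrix, the problem then splits into $d$ univariate ones.

Kubal, Campbell and Robeva [KCR24] used this splitting to build a fast estimator, and argued that independence relieves both the statistical and the computational difficulty. Their guarantees need the unmixing matrix to be well identified, through either an eigenvalue gap or the kurtoses of the sources. A density can be estimated without identifying its parameters, however, as the Gaussian shows. It is natural to ask whether such conditions are needed at all, and what can be achieved when they hold. We answer both questions.

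### 1.1. Prior work

The estimator of [SY12] is consistent, but it is defined by a non-convex problem. For orthogonal unmixing matrices, [KCR24] prove that $\tilde O_d(\epsilon^{-4})$ samples suffice under the conditions above. Their constant depends at least exponentially on $d$ unless the density is smooth.

Polynomial-time algorithms for independent component analysis (ICA) usually assume that each source has a cumulant of bounded order that stays away from zero [GVX14]. Under a kurtosis condition, Auddy and Yuan [AY25] estimate the mixing directions at the rate $\sqrt{d/n}$ once $n\gtrsim d^2$. Parameter bounds of this kind do not give sharp bounds on the distance between densities. Jia, Kothari and Vempala [JKV23] stress this point, and obtain optimal robust total variation guarantees for uniform sources. We know of no earlier nontrivial running time for the whole log-concave model.

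Our arguments build on several existing ideas.

- The Hessian of a log-density is diagonal in the basis of independent directions. This was used for ICA by Lin [L98] and Theis [T04]. Related reweighted moments appear in [GVX14, TV18], and entropy is used to find non-Gaussian directions in [GS19].
- Our lower bounds use the hidden-direction method of Diakonikolas, Kane and Stewart [DKS17] and the continuous learning with errors (CLWE) problem of Bruna, Regev, Song and Tang [BRST21].
- Our refinement step is a weighted composite quantile regression [ZY08], normalized as in the linear programs of [SWW12]. Dyadic quantiles are known to capture the Hellinger modulus of a log-concave location family; see Wang and Gao [WG26] and the related results in [CV25, CS26].

### 1.2. Problem

Call a density on $\mathbb R$ *standard* if it is log-concave with mean $0$ and variance $1$. For $d\ge2$, let $\mathcal I_d$ be the set of densities of vectors
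$$X=AZ+\mu,$$
where $A$ is invertible and the *sources* $Z_1,\dots,Z_d$ are independent with standard densities $f_1,\dots,f_d$. Given iid samples from an unknown $p\in\mathcal I_d$, we want a density $\hat p$ such that
$$h^2(\hat p,p)=1-\int\sqrt{\hat p\,p}\le\epsilon$$
with probability at least $2/3$. We call this *learning $\mathcal I_d$ to error $\epsilon$*.

Running times refer to exact real arithmetic. We treat linear programs, symmetric eigenproblems and univariate log-concave maximum likelihood as polynomial-time primitives.

A *statistical query* (SQ) algorithm with tolerance $\tau$ does not see samples [K98]. It adaptively submits functions $g:\mathbb R^d\to[-1,1]$ and receives numbers within $\tau$ of $\mathbb E_pg$.

### 1.3. Summary of contributions

Write
$$N_k=\binom{d+k}{d},\qquad N(d,\epsilon)=N_{\lceil\sqrt{d/\epsilon}\rceil}.$$

Our main result is that **the complexity of learning $\mathcal I_d$ is $N(d,\epsilon)^{\Theta(1)}$**, with absolute constants in the exponent. The upper bound (Theorem 3.6) makes no assumption on $A$ or on the sources. The lower bound (Theorem 3.7) holds for all SQ algorithms, even when $A$ is orthogonal and the density is smooth and strongly log-concave. Theorem 3.8 gives a lower bound for arbitrary algorithms, conditional on the hardness of CLWE.

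| Accuracy ($c>0$ fixed) | $N(d,\epsilon)^{\Theta(1)}$ |
|---|---|
| $\epsilon\ge d^{-1+c}$ | $d^{\Theta(\sqrt{d/\epsilon})}$ |
| $\epsilon\asymp 1/d$ | $2^{\Theta(d)}$ |
| $\epsilon\le d^{-1-c}$ | $\epsilon^{-\Theta(d)}$ |

The last row shows that independence alone does not remove the curse of dimensionality for SQ algorithms.

The upper bound rests on a contrast function that detects every non-Gaussian log-concave source, and on a sharp estimate of its size (Theorem 3.4).

Our second result concerns the kurtosis condition of [KCR24]. Under it, $\tilde O(d^2/\epsilon)+O((d/\epsilon)^{5/4})$ samples and polynomial time suffice (Theorem 3.10). This is optimal up to logarithms (Proposition 3.11).

## 2. Set-up and algorithms

The symbols $c,C,C_0,\dots$ denote positive absolute constants, and $c,C$ may change between occurrences. We write $\phi$ and $\phi_d$ for the standard normal densities on $\mathbb R$ and $\mathbb R^d$, $G$ for a standard normal variable, and $H$ for differential entropy. For a standard density $f$, let
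$$D(f)=\mathrm{KL}(f\|\phi)=H(\phi)-H(f).$$
For $\tau\in(0,1)$, let $\bar\tau=\min(\tau,1-\tau)$. We will use the inequalities
$$N_k\ge\max\{d,\ k,\ (1+d/k)^k,\ (1+k/d)^d\},\qquad N_{jk}\le N_k^{\,j}\quad(j\in\mathbb N).\tag{2.1}$$

The following facts about a standard density $f$ with distribution function $F$ are known [B96, B99, LV07]. We always take $f$ upper semicontinuous.

- **(F1)** $f\le1$, $f(x)\le Ce^{-c|x|}$, $1/e\le F(0)\le1-1/e$, and $f(F^{-1}(1/2))\ge1/\sqrt{12}$.
- **(F2)** $f$ satisfies the Poincaré inequality with constant $12$.
- **(F3)** $F$ and $1-F$ are log-concave, and $J=f\circ F^{-1}$ is concave on $(0,1)$.

Linear combinations of independent log-concave variables are log-concave. The univariate log-concave maximum likelihood estimator (MLE) from $n$ samples has expected squared Hellinger error at most $Cn^{-4/5}$, uniformly over log-concave densities [KS16, Theorem 5].

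Each stage below uses its own batch of $O(n)$ samples. The last stage is the one used in [KCR24].

**Definition 2.1 (Plug-in estimator).** Given an invertible matrix $W$ with rows $w_i$, let $\hat f_i$ be the log-concave MLE computed from $n$ samples of $w_i\cdot X$. Set
$$\hat p_W(x)=|\det W|\prod_i\hat f_i(w_i\cdot x).$$

To choose $W$, we reweight quadruples of samples so as to favour those that lie close together. For $x_1,\dots,x_4\in\mathbb R^d$ with average $\bar x$, put
$$K=\exp\Big(-\frac1{2\sigma^2}\sum_{l=1}^4\|x_l-\bar x\|^2\Big),\qquad U=(x_1-x_2)(x_1-x_2)^T,\qquad V=(x_3-x_4)(x_3-x_4)^T.$$
For a $d\times d$ matrix $\Gamma$, define
$$T(\Gamma)=\frac{\mathbb E[KU\langle V,\Gamma\rangle]}{\mathbb EK}-\frac{\mathbb E[KU]\;\mathbb E[K\langle V,\Gamma\rangle]}{(\mathbb EK)^2},\tag{2.2}$$
where the $x_l$ are independent copies of $X$.

**Algorithm 1 (Unmixing without assumptions).** The input includes an integer $k\ge1$. Set $\sigma^2=d/k$.

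1. Compute the sample covariance $\hat\Sigma$ from $n$ samples, and multiply all later samples by $\hat\Sigma^{-1/2}$.
2. Form $\hat T$ by replacing the expectations in (2.2) with averages over $n$ disjoint quadruples.
3. Draw $\Gamma$ with iid $N(0,1)$ entries. Let the columns of $O$ be an orthonormal eigenbasis of $\hat T(\Gamma)$.
4. Return $W=O^T\hat\Sigma^{-1/2}$.

The second algorithm improves a preliminary unmixing matrix, and is needed only in Section 3.5. Let $L=\log n$ and $\rho_\tau(x)=x(\tau-\mathbf 1\{x<0\})$. The quantile levels are
$$\mathcal T=\{2^{-j},\,1-2^{-j}\ :\ j\ge3,\ 2^{-j}\ge dL^2/n\}.$$

**Algorithm 2 (Refinement).** The input includes an invertible matrix $W_0$.

1. Set $y^{(l)}=W_0x^{(l)}$ for $l=1,\dots,n$.
2. For each $i$, solve the linear program
$$\min_{\beta,\,(t_\tau)}\ \sum_{\tau\in\mathcal T}\bar\tau^{-1/2}\sum_{l=1}^n\rho_\tau\big(y^{(l)}_i-\beta\cdot y^{(l)}_{-i}-t_\tau\big).$$
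3. Return the matrix $W$ whose $i$th row satisfies $w_i\cdot x=y_i-\beta\cdot y_{-i}$.

## 3. Analysis and complexity bounds

Section 3.1 reduces density estimation to a bound on mutual information. Sections 3.2 and 3.3 prove the general upper bound, and Section 3.4 gives the lower bounds. Section 3.5 treats sources that are separated from the Gaussian.

### 3.1. Error bounds

For an invertible matrix $R$, the mutual information among the coordinates of $RZ$ is
$$I(R)=\sum_iH\big((RZ)_i\big)-\sum_iH(Z_i)-\log|\det R|.$$
It does not change when the rows of $R$ are permuted or rescaled.

**Lemma 3.1 (Error of the plug-in estimator).** *For fixed invertible $W$, with probability at least $0.99$,*
$$h^2(\hat p_W,p)\le I(WA)+Cdn^{-4/5}.$$

*Proof.* Let $g_i$ be the density of $w_i\cdot X$, and let $\bar p(x)=|\det W|\prod_ig_i(w_i\cdot x)$. Then $2h^2(p,\bar p)\le\mathrm{KL}(p\|\bar p)=I(WA)$. Also $h^2(\hat p_W,\bar p)\le\sum_ih^2(\hat f_i,g_i)$, and this sum has expectation at most $Cdn^{-4/5}$. Apply Markov's inequality and the triangle inequality. ∎

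An error in a row of $W$ adds independent noise to a source. We measure its effect by
$$\omega_f(r)=\sup_{0<\tau<1}\omega_{f,\tau}(r),\qquad\omega_{f,\tau}(r)=\min\{\bar\tau,\ r^2J(\tau)^2/\bar\tau\}.$$
This function is nondecreasing, and $\omega_f(tr)\le t^2\omega_f(r)$ for $t\ge1$. By (F1),
$$\min\{1/2,\ r^2/6\}\le\omega_f(r)\le\min\{1/2,\ r\}.\tag{3.1}$$

**Lemma 3.2 (Stability of entropy).** *Let $Z$ have a standard density $f$. Let $\xi$ be independent of $Z$, log-concave and centered, with standard deviation $r\le1$. Then*
$$H(Z+\xi)-H(Z)\le C\,\omega_f(r)\log\big(e/\omega_f(r)\big).$$

The proof is in Appendix A.1. The constant is absolute, even when $f$ has jumps.

*Remark.* The two lemmas show that $\mathcal I_d$ is statistically easy. After whitening, a net of $(d/\epsilon)^{O(d^2)}$ matrices contains some $W$ with $I(WA)\le\epsilon$. Selecting among the corresponding plug-in estimators by Hellinger tests [B06] learns $\mathcal I_d$ from $\tilde O(d^2/\epsilon+(d/\epsilon)^{5/4})$ samples. The lower bounds of Section 3.4 are therefore purely computational.

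### 3.2. A contrast for all log-concave sources

Let $Z\sim f$, let $f_\sigma$ be the density of $Z+\sigma G$, and put $s(y)=\mathrm{Var}(Z\mid Z+\sigma G=y)$. Define
$$v_\sigma(f)=\mathrm{Var}\,s(Y),\qquad Y\sim f_\sigma^4\Big/\int f_\sigma^4.$$
For a Gaussian source $s$ is constant, so $v_\sigma(\phi)=0$.

**Lemma 3.3 (Diagonal structure).** *If $A$ is orthogonal with columns $a_i$, then*
$$T(\Gamma)=4\sum_iv_\sigma(f_i)\,(a_i^T\Gamma a_i)\,a_ia_i^T,\qquad\mathbb EK\ge(1+\sigma^{-2})^{-Cd}.$$

*Proof.* We may take $\mu=0$. Up to a constant factor,
$$K=\int\prod_l e^{-\|x_l-y\|^2/2\sigma^2}\,dy.$$
The law of $(x_1,\dots,x_4)$ reweighted by $K$ can therefore be generated in two steps. First draw $Y$ from the normalized fourth power of $p*N(0,\sigma^2I)$. Then draw the $x_l$ independently from the law of $X$ given that $X$ plus $N(0,\sigma^2I)$ noise equals $Y$.

In the basis $(a_i)$, both steps act independently on the coordinates. Given $Y$, the matrices $U$ and $V$ are independent, and each has mean $2\sum_is_i(a_i\cdot Y)a_ia_i^T$, where $s_i$ is the function $s$ for $f_i$. Since (2.2) is the covariance of $U$ and $\langle V,\Gamma\rangle$ under this law, the formula follows.

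The expectation $\mathbb EK$ is a product of $d$ univariate factors. If $\sigma\ge1$, each is at least $e^{-3/(2\sigma^2)}$ by Jensen's inequality. If $\sigma<1$, some interval of length $\sigma$ has probability at least $c\sigma$, so each factor is at least $c\sigma^4$. ∎

The next theorem is the main analytic step.

**Theorem 3.4 (Size of the contrast).** *There are absolute constants $C_0,C_1$ such that, for every standard density $f$, every integer $k\ge1$ and every $\sigma^2\ge1/k$,*
$$D(f)>C_0/k^2\quad\Longrightarrow\quad v_\sigma(f)\ge\big(k(1+\sigma^2)^k\big)^{-C_1}.$$

The proof is in Appendix A.2. A very small contrast forces $f$ to agree with $\phi$ at all frequencies up to order $\sqrt k$. Concavity limits the remaining oscillations of $\log f$ to amplitude of order $1/k$, and these contribute only $O(1/k^2)$ to $D(f)$.

The choice $\sigma^2=d/k$ balances two costs. Detecting the contrast costs a power of $(1+d/k)^k$, and the small weights $K$ cost a power of $(1+k/d)^d$. Both quantities are at most $N_k$.

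### 3.3. Unmixing matrix estimation

Call source $i$ *visible* if $D(f_i)>C_0/k^2$.

**Proposition 3.5 (Recovery of the visible sources).** *There is an absolute constant $C$ for which the following holds. Let $W$ be the output of Algorithm 1, let $R=WA$, and suppose that $\zeta=N_k^C/\sqrt n\le1/10$. With probability at least $0.95$, we have $\|RR^T-I\|_{\mathrm{op}}\le\zeta$ and, after permuting the rows $R_i$ and changing their signs, $\|R_i-e_i\|\le\zeta$ for every visible $i$.*

The proof is in Appendix A.3. Nothing is claimed about the other directions, and nothing is needed.

**Theorem 3.6 (Upper bound).** *Let $k\ge1$ and $0<\epsilon<1/2$. Algorithm 1 followed by the plug-in estimator uses $(N_k/\epsilon)^{O(1)}$ samples and time. For every $p\in\mathcal I_d$, with probability at least $0.9$ it returns $\hat p\in\mathcal I_d$ with*
$$h^2(\hat p,p)\le\epsilon+\sum_{i:\ D(f_i)\le C_0/k^2}D(f_i).\tag{3.2}$$
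*In particular, $\mathcal I_d$ can be learned to error $\epsilon$ in time $N(d,\epsilon)^{O(1)}$.*

*If $p$ has mean $0$ and covariance $I$, this can also be done by an SQ algorithm with $N(d,\epsilon)^{O(1)}$ queries of tolerance $N(d,\epsilon)^{-O(1)}$.*

*Proof.* Work on the event of Proposition 3.5.

If $i$ is visible, then $(RZ)_i=R_{ii}(Z_i+\xi)$, where $\xi$ is independent of $Z_i$ and has standard deviation at most $2\zeta$. Lemma 3.2 and (3.1) give $H((RZ)_i)-H(Z_i)\le C\sqrt\zeta$.

If $i$ is not visible, then $(RZ)_i$ has variance at most $1+\zeta$. The Gaussian maximizes entropy for a given variance, so $H((RZ)_i)-H(Z_i)\le D(f_i)+\zeta$.

Finally, $-\log|\det R|\le d\zeta$. Lemma 3.1 now gives (3.2) with $n=(N_k/\epsilon)^C$. The sum in (3.2) is at most $C_0d/k^2$. Taking $k\asymp\sqrt{d/\epsilon}$ and using (2.1) proves the second claim.

For the SQ version no whitening is needed. Let $\xi_1,\dots,\xi_4$ be iid $N(0,I_d)$ with average $\bar\xi$, and put $\theta_l=(\xi_l-\bar\xi)/\sigma$. Then
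$$K=\mathbb E_\theta\prod_le^{\mathrm i\theta_l\cdot x_l}.$$
Each expectation in (2.2) is thus an average over $\theta$ of a polynomial in the numbers $\mathbb E[e^{\mathrm i\theta_l\cdot X}m(X)]$, where $m$ runs over monomials of degree at most two. Sample $N_k^{O(1)}$ values of $\theta$ and truncate the monomials at $N_k^{O(1)}$. This gives $T$ to any accuracy $N_k^{-C}$.

In the last stage, replace each MLE by a histogram with $N_k^{O(1)}$ bins. The marginals are bounded and unimodal with exponential tails, so this achieves any total variation error $N_k^{-C}$. ∎

### 3.4. Lower bounds

Both theorems of this section allow the learner to output an arbitrary density. The constants $d_0$ and $\epsilon_0>0$ are absolute.

**Theorem 3.7 (Matching SQ lower bound).** *Let $d\ge d_0$ and $\epsilon\le\epsilon_0$. No SQ algorithm learns $\mathcal I_d$ to error $\epsilon$ with at most $N(d,\epsilon)^c$ queries of tolerance $N(d,\epsilon)^{-c}$. This remains true when $A$ is orthogonal, $\mu=0$, and*
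$$\tfrac12I\preceq-\nabla^2\log p\preceq\tfrac32I.$$

The proof is in Appendix A.4. It hides $\lfloor d/2\rfloor$ sources in random directions. Each source is at squared Hellinger distance of order $\epsilon/d$ from the Gaussian, and shares about $\sqrt{d/\epsilon}$ moments with it.

In the CLWE problem with parameters $(m,\beta,\gamma)$, one receives iid pairs $(x,z)$ with $x\sim N(0,I_m)$ and $z\in\mathbb R/\mathbb Z$. One must decide between two cases:

- $z$ is uniform and independent of $x$;
- $z=\gamma\,w\cdot x/\sqrt{2\pi}+e \bmod 1$, where $w$ is a hidden unit vector and $e\sim N(0,\beta^2/2\pi)$.

For $\gamma=2\sqrt m$ and fixed $\beta\in(0,1)$, approximating standard worst-case lattice problems within polynomial factors reduces to CLWE in quantum polynomial time [BRST21].

**Theorem 3.8 (Lower bound for arbitrary algorithms).** *Let $d\ge d_0$, $\epsilon\le\epsilon_0$ and $m=\lfloor c\min\{d,\sqrt{d/\epsilon}\}\rfloor$. Suppose that $\mathcal I_d$ can be learned to error $\epsilon$ in time $t$, with an output that can be evaluated in time $t$. Then, for every $\beta\in(0,1)$, CLWE with parameters $(m,\beta,2\sqrt m)$ can be decided in time $t\cdot(d/\epsilon)^{O(1)}$.*

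The proof is in Appendix A.5. If CLWE needs time $2^{\Omega(m)}$, then Theorem 3.6 is optimal among all algorithms, up to a factor $\log(d/\epsilon)$ in the exponent.

### 3.5. Stronger bounds under additional assumptions

Now suppose that the sources are separated from the Gaussian. The mixing matrix can then be estimated at the parametric rate, but this alone does not give the optimal Hellinger error. For uniform sources, a directional error $r$ costs order $r$, not $r^2$. Algorithm 2 repairs this without knowing the sources.

**Proposition 3.9 (Refinement).** *Let $W_0$ be fixed, with $\|W_0A-I\|_F\le\delta$. Let $W$ be the output of Algorithm 2. With probability at least $0.98$,*
$$h^2(\hat p_W,p)\le C\Big(\delta^2+\frac{d^2}n\Big)\log^6n+Cdn^{-4/5}.$$

The proof is in Appendix A.6. The estimator does not change if the rows of $W_0$ are permuted or rescaled.

**Theorem 3.10 (Polynomial-time estimation at the minimax rate).** *Let $p\in\mathcal I_d$ and $0<\kappa\le1$. In each case below, an estimator computed from $O(n)$ samples in time polynomial in $(d,n)$ satisfies the stated bound with probability at least $0.9$.*

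*(a) If $|\mathbb EZ_i^4-3|\ge\kappa$ for all $i$, then for a constant $C_\kappa$ depending only on $\kappa$,*
$$h^2(\hat p,p)\le C_\kappa\,\frac{d^2\log^6n}{n}+Cdn^{-4/5}.$$

*(b) If each source is either Gaussian or has $D(f_i)\ge\kappa$, then*
$$h^2(\hat p,p)\le d^{\,C/\sqrt\kappa}\,\frac{\log^6n}{n}+Cdn^{-4/5}.$$

**Proposition 3.11 (Minimax lower bound).** *Over the class in Theorem 3.10(a), every estimator based on $n$ samples has worst-case expected squared Hellinger error at least $c\min\{1,\ d^2/n+dn^{-4/5}\}$.*

These two results are proved in Appendices A.7 and A.8. The second is routine, and is included to show that (a) is optimal up to logarithms.

## 4. Discussion

Independence makes log-concave density estimation statistically easy for every choice of sources. Whether it also makes the problem computationally easy depends on how close the sources come to being Gaussian. An identifiability condition such as those in [KCR24] therefore cannot simply be dropped. With no condition, the best running time for SQ algorithms is $N(d,\epsilon)^{\Theta(1)}$. With a kurtosis condition, polynomial time reaches the minimax rate up to logarithms.

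The lower bound for general algorithms is conditional, and is weaker than the SQ bound by a logarithmic factor in the exponent. Algorithm 1 needs superpolynomially many samples in the worst case, and we do not know whether its running time can be achieved with polynomially many. We have not optimized the constants or logarithms. Efficient estimation of mixtures of densities from $\mathcal I_d$, studied numerically in [KCR24] and algebraically in [SUR26], is not addressed here.

## Appendix A. Delayed proofs

Since $J$ is concave and nonnegative,
$$J(u)\ge J(\tau)\min\Big\{\frac u\tau,\frac{1-u}{1-\tau}\Big\},\qquad|J'(\tau)|\le\frac{J(\tau)}{\bar\tau}.\tag{A.1}$$

### A.1. Proof of Lemma 3.2

Put $\varrho=C'r$, where the absolute constant $C'\ge1$ is large enough that $\mathbb E[\xi^2e^{|\xi|/\varrho}]\le Cr^2$. This is possible by (F1). Write $f=e^{-\varphi}$ and define
$$\psi(x)=\inf_y\{\varphi(y)+|x-y|/\varrho\},\qquad g=e^{-\psi}.$$
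The function $\psi$ is convex, $1/\varrho$-Lipschitz and at most $\varphi$. It equals $\varphi$ on an interval $[a,b]$, and is affine with slope $\mp1/\varrho$ on the two sides of that interval. Hence $\int g\le1+\Delta$, where $\Delta=\varrho(f(a)+f(b))$ and $f(\pm\infty)=0$.

Let $\Phi(x)=\mathbb E\psi(Z+x)$. Gibbs' inequality and $\psi\le\varphi$ give
$$H(Z+\xi)-H(Z)\le\mathbb E\Phi(\xi)-\Phi(0)+\Delta.$$
Since $f(t-x)\le e^{|x|/\varrho}g(t)$, integration by parts yields
$$\Phi''(x)=\int f(t-x)\,d\psi'(t)\le e^{|x|/\varrho}\int\psi'^2g.$$
Taylor's formula and $\mathbb E\xi=0$ then give
$$\mathbb E\Phi(\xi)-\Phi(0)\le C\varrho^2\int\psi'^2g=C\Big(\varrho^2\int_a^b\varphi'^2f+\Delta\Big).$$

Let $\omega=\omega_f(\varrho)$. On $[a,b]$ we have $|\varphi'|=|J'\circ F|\le1/\varrho$. By (A.1),
$$\varrho^2\int_a^b\varphi'^2f\le\int_0^1\min\{1,\ \varrho^2J(\tau)^2/\bar\tau^2\}\,d\tau\le\int_0^1\min\{1,\ \omega/\bar\tau\}\,d\tau\le2\omega\log(e/\omega).$$

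It remains to bound $\Delta$. Put $\tau=\varrho f(a)$, and note that $F(a)\le\int_{-\infty}^ag=\tau$. If $0<\tau\le1/2$, then (A.1) gives $J(\tau)\ge f(a)/2$, so $\omega\ge\tau/4$. If $\tau>1/2$, then $1/2<\varrho\le C'$, and (3.1) gives $\tau\le C\omega$. The endpoint $b$ is handled in the same way, so $\Delta\le C\omega$.

The inequalities $\omega_f(r)\le\omega\le C'^2\omega_f(r)$ finish the proof. ∎

### A.2. Proof of Theorem 3.4

Since $f\le1$, we have $D(f)\le H(\phi)$. By enlarging $C_0$, we may therefore assume that $k$ exceeds any given absolute constant. Suppose that $v=v_\sigma(f)<(k(1+\sigma^2)^k)^{-C_1}$. We show in three steps that $D(f)\le C/k^2$.

**Step 1: the smoothed density is nearly Gaussian.** Let $Y=(Z+\sigma G)/\sqrt{1+\sigma^2}$. Its density $q=e^\ell$ is smooth, positive and standard. Differentiating under the integral gives $s=\sigma^2+\sigma^4(\log f_\sigma)''$. As $s\ge0$, it follows that
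$$-2k\le-(1+\sigma^{-2})\le\ell''\le0.$$
For $g=q^4/\int q^4$, the same identity gives $\mathrm{Var}_g(\ell'')\le4k^4v$.

The density $g$ is log-concave. It has bounded second moment, by (F1) and $\int q^4\ge c$. Put $b=-\mathbb E_g\ell''$ and $\psi(y)=\ell'(y)+by-b'$, where $b'$ is chosen so that $\mathbb E_g\psi=0$. By (F2),
$$\int\psi^2q^4\le Ck^4v.$$
The mode of $q$ is bounded by an absolute constant, so $|\psi(y)|\le Ck(1+|y|)$. Hölder's inequality and (F1) give
$$\int(1+|y|)|\psi|q\le\Big(\int\psi^2q^4\Big)^{1/8}\Big(\int(1+|y|)^{8/7}|\psi|^{6/7}q^{4/7}\Big)^{7/8}\le Ck^2v^{1/8}.$$
Now $\int\psi q=-b'$ and $\int y\psi q=b-1$. Consequently $\int|q'+yq|\le Ck^2v^{1/8}$.

For every Borel set $S$, Stein's equation $u'-yu=\mathbf 1_S-\mathbb P(G\in S)$ has a solution bounded by an absolute constant [CGS11, Lemma 2.4]. Integrating this equation against $q$ shows that
$$\mathrm{TV}(q,\phi)\le Ck^2v^{1/8}\le\delta:=\big(k(1+\sigma^2)^k\big)^{-C_2}.\tag{A.2}$$
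We can make $C_2$ as large as we wish by increasing $C_1$.

**Step 2: low frequencies agree.** We claim that
$$|\mathbb Ee^{\mathrm itZ}-e^{-t^2/2}|\le k^{-50}\qquad\text{for }|t|\le\sqrt k/2.\tag{A.3}$$
If $\sigma\le1$, then (A.2) bounds the left side by $2\delta e^{\sigma^2t^2/2}\le2\delta(1+\sigma^2)^k$, which suffices.

Suppose that $\sigma>1$. Put $\Lambda=\log(1/\delta)$, which is at least $64k$ when $C_2$ is large, and let $y_0=2\sqrt\Lambda$. By (A.2), $\mathbb P(Y>y_0)\le2\delta$. The survival function is log-concave and is at least $1/e$ at zero. Hence
$$\mathbb P(Y>y)\le(2e\delta)^{y/y_0}\le e^{-y\sqrt\Lambda/4}\qquad(y\ge y_0).$$
The same bound holds for the left tail, and for $G$.

Let $z$ be complex with $|z|\le\sqrt\Lambda/8$. Using (A.2) on $[-y_0,y_0]$ and the tail bound elsewhere, we get $|\mathbb Ee^{\mathrm izY}-e^{-z^2/2}|\le Ce^{-\Lambda/4}$. The analytic function
$$\Psi(z)=e^{z^2/2}\,\mathbb Ee^{\mathrm izY}-1$$
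is therefore bounded by $\delta^{1/8}$ on this disc, whose radius is at least $\sqrt k$. Near $t=0$,
$$\mathbb Ee^{\mathrm itZ}-e^{-t^2/2}=e^{-t^2/2}\,\Psi\big(t\sqrt{1+\sigma^2}\big).$$
Compare Taylor coefficients and apply Cauchy's estimates to $\Psi$. This gives
$$\sum_{j\le2k}\frac{|\mathbb EZ^j-\mathbb EG^j|}{j!}\,k^{j/2}\le e^{k/2}(2k+1)(1+\sigma^2)^k\delta^{1/8}\le e^{-k}.$$
Now expand both characteristic functions to order $2k-1$, bounding the remainders by the moments of order $2k$. For $|t|\le\sqrt k/2$, the left side of (A.3) is at most
$$e^{-k}+\frac{2t^{2k}}{2^kk!}\le e^{-k}+2(e/8)^k\le k^{-50}.$$

**Step 3: concavity controls the high frequencies.** Fix an even Schwartz probability density $\mathcal K$ whose Fourier transform is supported in $[-1,1]$. Put $\varrho=2/\sqrt k$. Let $\mathcal K_*$ be the density $\varrho^{-1}\mathcal K(\cdot/\varrho)$, conditioned on $[-k^{-1/4},k^{-1/4}]$. It is even, has second moment at most $C\varrho^2$, and gives mass at least $c$ to $[-\varrho/2,\varrho/2]$.

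Fourier inversion, (A.3), the rapid decay of $\mathcal K$ and the bounds $f,\phi\le1$ give
$$\|(f-\phi)*\mathcal K_*\|_\infty\le2k^{-49}.\tag{A.4}$$
Put $x_0=\sqrt{20\log k}$ and $m(x)=1+x^2$. For $|x|\le x_0+4$ we have $\phi(x)\ge k^{-11}$, and so
$$f*\mathcal K_*(x)=\phi(x)\big(1+O(m(x)\varrho^2)\big).\tag{A.5}$$

In particular, within distance $k^{-1/4}$ of each such $x$ there is a point where $f\ge\phi(x)/2$. By unimodality, $f(x)\ge\phi(|x|+1)/2$ for $|x|\le x_0+3$. Since also $f\le1$, any supergradient $a$ of $\log f$ at a point $|x|\le x_0+2$ satisfies $|a|\le Cm(x)$. Therefore
$$f*\mathcal K_*(x)\le f(x)\int\cosh(ay)\,\mathcal K_*(y)\,dy\le f(x)\big(1+Cm(x)^2\varrho^2\big).$$
Writing $u=\log(f/\phi)$ and using (A.5), we obtain
$$u(x)\ge-Cm(x)^2\varrho^2\qquad(|x|\le x_0+2).\tag{A.6}$$

For the reverse inequality, fix $|x|\le x_0$ with $u(x)>0$. The function $y\mapsto u(x+y)-y^2/2$ is concave. Comparing its values at $0$, $y$ and $2y$, and using (A.6), gives
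$$u(x+y)\ge u(x)/2-Cm(x)^2\varrho^2\qquad(|y|\le\varrho/2).$$
Use this bound for $|y|\le\varrho/2$ and (A.6) for the other $y$. Since $f-\phi\ge u\phi$, we get
$$(f-\phi)*\mathcal K_*(x)\ge\phi(x)\big(c\,u(x)-Cm(x)^2\varrho^2\big).$$
Together with (A.4) and (A.6), this proves that $|u|\le Cm^2\varrho^2\le1$ on $[-x_0,x_0]$.

Finally, write $D(f)=\int(fu-f+\phi)$. On $[-x_0,x_0]$ the integrand is at most $Cu^2\phi$, so this part contributes at most $C\varrho^4$. Elsewhere the integrand is at most $m(x)f(x)+\phi(x)$. We have $f(0)\ge c$ and $f(\pm x_0)\le Ck^{-10}$, so log-concavity gives $f(x)\le k^{-9|x|/x_0}$ for $|x|\ge x_0$. The tails thus contribute at most $k^{-2}$, and $D(f)\le C/k^2$. ∎

### A.3. Proof of Proposition 3.5

Let $B=\hat\Sigma^{-1/2}A$. Then $(B^TB)^{-1}$ is the sample covariance of $Z$, whose mean squared Frobenius distance from $I$ is at most $Cd^2/n$. With probability at least $0.99$, there is therefore an orthogonal matrix $Q$ with $\|B-Q\|_{\mathrm{op}}\le Cd/\sqrt n$. Let $q_i$ be its columns, and let $T$ be the operator (2.2) for the vector $QZ$.

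Recall that $K\le1$ and $\sigma^{-2}\le k$, and that fixed moments of $\|Z\|$ are polynomial in $d$. The expectations of $K$, $KU$, $KV$ and $KU\otimes V$ are thus Lipschitz in the mixing matrix near $Q$, with constant $(dk)^{O(1)}$. Their empirical versions have mean squared error $d^{O(1)}/n$. By Lemma 3.3 and (2.1), $\mathbb EK\ge N_k^{-C}$. With further probability at least $0.98$, it follows that
$$\|\hat T(\Gamma)-T(\Gamma)\|_{\mathrm{op}}\le N_k^{O(1)}/\sqrt n.$$

By Lemma 3.3, $T(\Gamma)$ has eigenvectors $q_i$ and eigenvalues $4v_\sigma(f_i)g_i$, where the $g_i=q_i^T\Gamma q_i$ are iid standard normal. For visible $i$, Theorem 3.4 and (2.1) give $v_\sigma(f_i)\ge N_k^{-2C_1}$. With probability at least $0.99$, the eigenvalue of each visible source is then at distance at least $cd^{-2}N_k^{-2C_1}$ from all the other eigenvalues.

By the Davis–Kahan theorem, each visible $q_i$ is within $N_k^{O(1)}/\sqrt n$ of a column of $O$, up to sign. Different $i$ give different columns, because the $q_i$ are orthogonal. Since $R=O^TB$, both conclusions follow. ∎

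### A.4. Proof of Theorem 3.7

Let $k$ be the largest even integer not exceeding $c'\sqrt{d/\epsilon}$, for a small constant $c'$. Let $f=\phi(1+u)$ be the density given by Lemma B.1.

Draw a uniformly random orthonormal frame $a_1,\dots,a_r$, where $r=\lfloor d/2\rfloor$. For $0\le j\le r$, put
$$p_j(x)=\phi_d(x)\prod_{i\le j}\big(1+u(a_i\cdot x)\big).$$
These densities belong to the subclass in the theorem. For suitable $c'$ and $\epsilon_0$,
$$h^2(p_r,\phi_d)=1-(1-h^2(f,\phi))^r\ge c\min\{1,\ d/k^2\}>4\epsilon.$$

Fix a query $g$ and condition on $a_1,\dots,a_{j-1}$. Their orthogonal complement $S$ has dimension $d'\ge d/2$, and $a_j$ is uniform on its unit sphere. Let $\bar g$ be the function on $S$ obtained by integrating $g$ against $f$ in the conditioned directions. Write $u_a(x)=u(a\cdot x)$. With inner products taken in Gaussian $L^2(S)$,
$$\mathbb E_{p_j}g-\mathbb E_{p_{j-1}}g=\langle\bar g,u_{a_j}\rangle.$$

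The Hermite expansion of $u$ starts above degree $k$, and $u$ has norm at most $1$. Hence $|\langle u_a,u_{a'}\rangle|\le|a\cdot a'|^k$. Let $a,a'$ be independent and uniform on the sphere, and let $\varsigma(a)$ be the sign of $\langle\bar g,u_a\rangle$. Since $|\bar g|\le1$, Cauchy–Schwarz gives
$$\big(\mathbb E_a|\langle\bar g,u_a\rangle|\big)^2\le\big\|\mathbb E_a[\varsigma(a)u_a]\big\|^2\le\mathbb E|a\cdot a'|^k=\prod_{l=1}^{k/2}\frac{2l-1}{d'+2l-2}\le\frac1M,$$
where
$$M=\binom{\lfloor d/4\rfloor-1+k/2}{k/2}.$$
Summing over $j$, the average over frames of $|\mathbb E_{p_r}g-\mathbb E_{\phi_d}g|$ is at most $dM^{-1/2}$.

Consider an algorithm that makes at most $M^{1/8}$ queries of tolerance $M^{-1/8}$. Answer each query by its expectation under $\phi_d$, so that the queries are independent of the frame. By Markov's inequality and a union bound, all these answers are also valid for $p_r$, except with probability $dM^{-1/4}$. Since $M\ge2^{c\sqrt d}$, this probability is less than $1/3$ for $d\ge d_0$.

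No output is within squared Hellinger distance $\epsilon$ of both $\phi_d$ and $p_r$. The algorithm therefore cannot succeed with probability $2/3$ on $\phi_d$ and on every $p_r$. Finally, the second inequality in (2.1), applied in each argument of the binomial coefficient, gives $M\ge N(d,\epsilon)^c$. ∎

### A.5. Proof of Theorem 3.8

Put $\lambda=\sqrt{2\pi}\,\gamma$, so that $\lambda^2=8\pi m$. Given a CLWE pair $(x,z)$, keep $x$ with probability $\frac12(1+\cos(2\pi z)/(8\lambda^2))$.

In the null case, the retained points are standard normal. In the other case they are standard normal on $w^\perp$, and have an independent coordinate along $w$ with density
$$f(y)\propto\phi(y)\Big(1+\frac{e^{-\pi\beta^2}}{8\lambda^2}\cos\lambda y\Big).$$
This density is log-concave, and $h^2(f,\phi)\ge c/m^2$.

Define $p_0,\dots,p_r\in\mathcal I_d$ as in Appendix A.4, using this $f$. Our choice of $m$ ensures that $h^2(p_r,\phi_d)\ge16\epsilon$ and $m\le d/2$.

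Consider the following test. Run the learner, and estimate $h^2(\hat p,\phi_d)=1-\mathbb E_{\phi_d}\sqrt{\hat p/\phi_d}$ from $O(\epsilon^{-2})$ Gaussian points. Accept if the estimate exceeds $4\epsilon$. The acceptance probabilities under $p_r$ and $p_0$ differ by at least $0.3$.

Now choose $j\in\{1,\dots,r\}$ uniformly, and choose a random frame $a_1,\dots,a_{j-1}$. Sample the coordinates along these vectors from $f$. Pad the retained CLWE points with independent Gaussian coordinates, and map them onto the orthogonal complement of the frame by one uniformly random isometry.

The resulting sample comes from $p_{j-1}$ in the null case and from $p_j$ in the other case. In both cases the frame is uniformly random, whatever $w$ is. The test therefore has advantage at least $c/d$. Repeating it $O(d^2)$ times with fresh samples, and comparing with simulated null runs, decides CLWE. ∎

### A.6. Proof of Proposition 3.9

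We may assume that $n$ is large and that $L^6(\delta^2+d^2/n)\le c$, since otherwise the bound is trivial. Put
$$M=W_0A,\qquad\delta_i=\|(M^{-1}-I)e_i\|,\qquad\theta=dL/n.$$
Then $\sum_i\delta_i^2\le4\delta^2$. Write $\mathbb P_n$ for sample averages. We work on the event of Lemma B.3, and assume also that $|y_i^{(l)}-\mathbb Ey_i|\le CL$ for all $i$ and $l$. Together these hold with probability $1-C/n$.

Fix $i$. The optimality conditions of the linear program provide numbers $\chi_\tau^{(l)}\in[0,1]$, equal to $1$ when the residual at level $\tau$ is negative and to $0$ when it is positive. The scores $a_\tau=\bar\tau^{-1/2}(\tau-\chi_\tau)$ and $a=\sum_\tau a_\tau$ satisfy
$$\mathbb P_na_\tau=0\quad(\tau\in\mathcal T),\qquad\mathbb P_n[a\,y_j]=0\quad(j\ne i).\tag{A.7}$$

Up to an additive constant and a positive factor, $w_i\cdot X$ equals $\pm Z_i+r_i\,b\cdot Z$, where $b\perp e_i$ is a unit vector. We allow $r_i=\infty$, meaning that the coefficient of $Z_i$ vanishes. Reflection does not change $\omega_{f_i}$, so we may take the sign to be $+$. We bound $\mathbb P_n[a\,b\cdot Z]$ from both sides.

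*Upper bound.* We have $b\cdot Z=\tilde b\cdot(y-\mathbb Ey)$ with $\tilde b=M^{-T}b$. Since $b\perp e_i$, we have $|\tilde b_i|\le\delta_i$. Also $\mathbb P_na_\tau^2\le1$ and $|\mathcal T|\le CL$. By (A.7) and Cauchy–Schwarz,
$$\mathbb P_n[a\,b\cdot Z]=\tilde b_i\,\mathbb P_n[a(y_i-\mathbb Ey_i)]\le CL^2\delta_i.$$

*Lower bound.* Let $\tau\in\mathcal T$ with $\tau\le1/8$, and let $m$ be the probability of the halfspace on which the residual at level $\tau$ is nonpositive. We have $\mathbb P_n\chi_\tau=\tau\ge L\theta$, so Lemma B.3 gives $\tau/2\le m\le2\tau$. Lemmas B.2 and B.3, together with (A.1), then give
$$\mathbb P_n[a_\tau\,b\cdot Z]\ge\frac{\min\{m,\ r_iJ(m)\}}{64\sqrt\tau}-CL\sqrt\theta\ge c\sqrt{\omega_{f_i,\tau}(r_i)}-CL\sqrt\theta.$$
The last inequality also holds for levels $\tau\ge7/8$, by using $1-\chi_\tau$.

Summing over the levels and comparing the two bounds, we obtain
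$$\max_{\tau\in\mathcal T}\omega_{f_i,\tau}(r_i)\le CL^4(\delta_i^2+\theta).$$
For any $u\in(0,1)$ with $\bar u\ge2L\theta$, there is $\tau\in\mathcal T$ on the same side of $1/2$ with $\bar u/4\le\bar\tau\le\bar u$. By (A.1), $\omega_{f_i,u}\le4\omega_{f_i,\tau}$. For all other $u$, we have $\omega_{f_i,u}\le2L\theta$. Hence
$$\omega_{f_i}(r_i)\le CL^5(\delta_i^2+d/n).\tag{A.8}$$

By (3.1), this implies $\sum_ir_i^2\le CL^5(\delta^2+d^2/n)\le1/4$. After rescaling its rows, $WA$ equals $I+E$, where $E$ has zero diagonal and rows of norm $r_i$. Since $\mathrm{tr}\,E=0$, the power series of the logarithm gives $-\log\det(I+E)\le\|E\|_F^2$.

Lemma 3.2 and (A.8) now show that $I(WA)\le CL^6(\delta^2+d^2/n)$. Lemma 3.1 completes the proof. ∎

### A.7. Proof of Theorem 3.10

**Part (b).** Run Algorithm 1 with $k=\lceil\sqrt{2C_0/\kappa}\rceil$. Every non-Gaussian source is then visible, and $N_k\le d^{C/\sqrt\kappa}$. We may assume that $d^2\zeta\le c$ in Proposition 3.5, since otherwise the bound is trivial.

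The rows of $R$ are nearly orthonormal, and those of the non-Gaussian sources are within $\zeta$ of the corresponding $e_i$. The remaining rows thus have entries $O(\zeta)$ in the non-Gaussian columns. Their restriction to the Gaussian columns is within $Cd\zeta$ of an orthogonal matrix.

Rotating the Gaussian sources by this matrix gives another representation of $p$, for which $\|R-I\|_F\le Cd^2\zeta$. Apply Proposition 3.9 to a fresh batch.

**Part (a).** We use the following consequence of [AY25, Theorem 3.4], which is also the result used in [KCR24].

> Let $X=BS$, where the singular values of $B$ lie in $[1/2,2]$. Suppose that the coordinates of $S$ are independent and centered with unit variance, and that $\nu^{-1}\le|\mathbb ES_i^4-3|\le\nu$ and $\mathbb E|S_i|^9\le\nu$. There are constants $d_1,C_\nu$, depending only on $\nu$, for which the following holds when $d\ge d_1$ and $n\ge C_\nu d^2$. With probability at least $0.99$, a polynomial-time algorithm returns vectors $\hat b_i$ such that, up to a permutation, $\sum_i\sin^2\angle(\hat b_i,Be_i)\le C_\nu d^2/n$.

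We may assume that $n\ge C_\kappa d^2$. Whiten as in Algorithm 1, and apply this result to differences $(X-X')/\sqrt2$ of independent samples. The sources of these differences are standard, with excess kurtosis at least $\kappa/2$ in absolute value.

Let $\hat B$ have columns $\hat b_i$, and put $W_0=\hat B^{-1}\hat\Sigma^{-1/2}$. After permuting and rescaling rows, $\|W_0A-I\|_F^2\le C_\kappa d^2/n$. Proposition 3.9 gives the claim for $d\ge d_1$.

For $d<d_1$, Cauchy–Schwarz and (F1) give $|\mathbb EZ_i^4-3|\le Ch(f_i,\phi)\le C\sqrt{D(f_i)}$. Part (b) then applies with $c\kappa^2$ in place of $\kappa$. ∎

### A.8. Proof of Proposition 3.11

We apply the Varshamov–Gilbert bound and Fano's inequality [T09] to two families.

*The term $d^2/n$.* Use Laplace sources, whose excess kurtosis is $3$. Split $Z$ into halves $(Z',Z'')$, and let $X=(Z',Z''+\Theta Z')$, where $\Theta$ has entries in $\{0,c/\sqrt n\}$.

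Shifting a standard Laplace density by $x$ gives Kullback–Leibler divergence at most $x^2$ and Hellinger affinity at most $e^{-c\min(x^2,1)}$. Condition on $Z'$, and apply the Paley–Zygmund inequality to $\|(\Theta-\Theta')Z'\|^2$. For two members of the family, this gives
$$\mathrm{KL}\le\|\Theta-\Theta'\|_F^2,\qquad h^2\ge c\min\{1,\ \|\Theta-\Theta'\|_F^2\}.$$
The family has order $d^2$ bits. This yields the bound $c\min\{1,d^2/n\}$ when $d$ exceeds an absolute constant. For smaller $d$, the other term dominates.

*The term $dn^{-4/5}$.* Let $f_0\propto e^{-c_0x^2}\mathbf 1_{[-1,1]}$, with $c_0$ small enough that its excess kurtosis is below $-1.1$. Add to $f_0$ any subset of $m$ disjoint smooth bumps with integral zero, width $1/m$ and height $c/m^2$. The resulting densities are log-concave, with excess kurtosis below $-1$.

Each bump changes both KL and $h^2$ by order $m^{-5}$. Products of $d$ such densities form a family with $dm$ bits. Taking $m\asymp n^{1/5}$ yields the bound $c\min\{1,dn^{-4/5}\}$. ∎

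## Appendix B. Auxiliary lemmas

**Lemma B.1 (A source with many Gaussian moments).** *For every integer $k\ge2$ there is a smooth function $u$, with $|u|\le1/2$ and orthogonal in $L^2(\phi)$ to all polynomials of degree at most $k$, such that $f=\phi(1+u)$ satisfies*
$$-\tfrac32\le(\log f)''\le-\tfrac12,\qquad h^2(f,\phi)\ge c/k^2.$$
*In particular, $f$ is standard.*

*Proof.* Let $\lambda^2=C_*k$, where $C_*$ is a large constant. Let $\mathsf h_j$ be the orthonormal Hermite polynomials, and let $\Pi$ be the projection onto polynomials of degree at most $k$. Norms are taken in $L^2(\phi)$. The Hermite coefficients of $\cos\lambda x$ are bounded by
$$e^{-\lambda^2/2}\lambda^j/\sqrt{j!}\le2^{j/2}e^{-\lambda^2/4}.$$
Hence $\|\Pi\cos\lambda x\|\le2^ke^{-\lambda^2/4}$.

Let $\chi$ be a smooth cutoff with values in $[0,1]$, equal to $1$ for $|x|\le4\sqrt k$ and to $0$ for $|x|\ge4\sqrt k+1$, whose first two derivatives are bounded by $C$. For every polynomial $q$ of degree at most $k$, Gaussian hypercontractivity gives
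$$\int(1-\chi)q^2\phi\le3^k\,\mathbb P(|G|>4\sqrt k)^{1/2}\|q\|^2\le\|q\|^2/2.$$
The map $q\mapsto\Pi(\chi q)$ therefore has an inverse of norm at most $2$. Choose $q$ with $\Pi(\chi q)=\Pi\cos\lambda x$.

We have $|\mathsf h_j(x)|\le Ce^{x^2/4}$ and $\mathsf h_j'=\sqrt j\,\mathsf h_{j-1}$. So $\chi q$ and its first two derivatives are bounded by $e^{Ck-\lambda^2/4}$, which is at most $1/10$ for large $C_*$. Set
$$u=\frac{\cos\lambda x-\chi q}{8\lambda^2}.$$
Then $\Pi u=0$, $|u|\le\lambda^{-2}$, $|u'|\le\lambda^{-1}$ and $|u''|\le1/7$. These bounds give the claim about $(\log f)''$. Since $\|\cos\lambda x\|^2\ge1/2$, we also have $h^2(f,\phi)\ge c\|u\|^2\ge c/k^2$. ∎

**Lemma B.2 (Covariance with a threshold).** *Let $Z$ and $\xi$ be independent with standard densities, and let $F$ and $J$ correspond to $Z$. Let $r\ge0$, and suppose that $m=\mathbb P(Z+r\xi\le t)\in(0,1)$. Then*
$$-\mathbb E\big[\xi\,\mathbf 1\{Z+r\xi\le t\}\big]\ge\tfrac1{64}\min\{\bar m,\ rJ(m)\}.$$
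*For events of the form $\{\xi\le t\}$, which correspond to $r=\infty$, the bound holds with right side $\bar m/64$.*

*Proof.* Assume that $0<r<\infty$, and choose $x_0$ with $F(t-rx_0)=m$. Since $\mathbb E\xi=0$ and $\mathbb EF(t-r\xi)=m$, the left side equals
$$\mathbb E\big[(x_0-\xi)\big(F(t-r\xi)-m\big)\big],$$
and the integrand is nonnegative.

By (F1), $|\xi-x_0|\ge1/4$ with probability at least $1/2$. By (A.1), $J\ge J(m)/2$ within distance $\bar m/2$ of $m$. On the event $|\xi-x_0|\ge1/4$, we therefore have
$$|F(t-r\xi)-m|\ge\min\{\bar m/2,\ rJ(m)/8\}.$$
This proves the bound. The case $r=0$ is trivial, and the case $r=\infty$ follows by taking limits. ∎

**Lemma B.3 (Uniform deviations).** *Let $Z$ have independent standard coordinates, and suppose that $\theta=dL/n\le1$. With probability at least $1-C/n$, the following holds for every unit vector $b$, every set $S$ that is a closed halfspace or $\mathbb R^d$, and every $\chi$ with $\mathbf 1_{\mathrm{int}\,S}\le\chi\le\mathbf 1_S$. Writing $m=\mathbb P(Z\in S)$,*
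$$|\mathbb P_n\chi-m|\le C(\sqrt{\theta m}+\theta),\qquad\big|\mathbb P_n[\chi\,b\cdot Z]-\mathbb E[\mathbf 1_S\,b\cdot Z]\big|\le CL(\sqrt{\theta m}+\theta).$$

*Proof.* Intersections of at most two open or closed halfspaces have VC dimension $O(d)$. The relative deviation inequality [BBL05, Theorem 5.1] gives
$$|\mathbb P_n(S')-\mathbb P(S')|\le C\big(\sqrt{\theta\,\mathbb P(S')}+\theta\big)\tag{B.1}$$
simultaneously for all such sets $S'$. This proves the first claim.

By (F1), $\mathbb Ee^{c|b\cdot Z|}\le2$. Apply a Chernoff bound, and take a union bound over a $1/2$-net of the sphere and over all sets of $O(n\theta)$ sample indices. This shows that, for all unit $b$ and all such index sets $\mathcal S$,
$$\frac1n\sum_{l\in\mathcal S}|b\cdot Z^{(l)}|\le CL\theta.\tag{B.2}$$

Clip $b\cdot Z$ at $\pm CL$. Integrating (B.1) over the level sets of the clipped function proves the second claim for that function, with $\chi=\mathbf 1_S$. By (B.1), only $O(n\theta)$ sample points are clipped or lie on the boundary of $S$, and (B.2) bounds their contribution. Clipping changes the population mean by at most $1/n$. ∎
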